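\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\textit{\textbf{Step #1.} #2}}

\begin{document}
\title[Nonuniqueness for the extended thin sandwich equations]{Nonuniqueness and Nonexistence Results for the Extended Conformal Thin Sandwich Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the vacuum extended conformal thin sandwich equations can have several solutions with the same free data, as Pfeiffer and York observed numerically in 2005. For maximal, asymptotically flat data $(g+\lambda h,\lambda u)$ with $u$ generic in $C^1$, the number of solutions tends to infinity as $\lambda\to0$, and there is no solution for large $\lambda$. The additional solutions have ADM mass of order $\lambda^{-1/3}$ and contain an outer trapped sphere.
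\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A maximal initial data set for the vacuum Einstein equations consists of a Riemannian metric $\hat g$ on a $3$-manifold and a trace-free symmetric tensor $\hat k$ such that
\[
R_{\hat g}=|\hat k|^2_{\hat g},\qquad \dv_{\hat g}\hat k=0 .
\]
The conformal method reduces these constraints to two uncoupled equations, which are well understood \cite{BI,Maxwell}. In numerical relativity one usually prescribes different quantities: a conformal metric $g$, the mean curvature, and the time derivatives of both \cite{York,PY03}. Let $u$ be the time derivative of $g$, and let the mean curvature and its time derivative vanish. The unknowns are then two positive functions $\psi,\chi$ and a vector field $\beta$. They must satisfy the \emph{extended conformal thin sandwich} (XCTS) \emph{equations}
\begin{subequations}\label{X}
\begin{align}
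P_g\psi&=|A|^2\psi^{-7}&&\text{[Lichnerowicz equation]},\label{Xa}\\
P_g\chi&=-7|A|^2\psi^{-8}\chi&&\text{[lapse equation]},\label{Xb}\\
\dv_gA&=0,\qquad A=\frac{L_g\beta-\mathring u}{2N},\quad N=\chi\psi^{-7}&&\text{[vector equation]}.\label{Xc}
\end{align}
\end{subequations}
Here $P_g=-8\dv_g\nabla+R_g$, $\mathring u$ is the trace-free part of $u$, and
\[
(L_g\beta)_{ij}=\nabla_i\beta_j+\nabla_j\beta_i-\tfrac23(\dv_g\beta)g_{ij}.
\]
A solution gives the initial data $\hat g=\psi^4g$, $\hat k=\psi^{-2}A$, with lapse $\chi/\psi$ and shift $\beta$. On $\R^3$ the boundary conditions are
\begin{equation}\label{bc}
\psi\to1,\qquad\chi\to1,\qquad\beta\to0\qquad\text{at infinity.}
\end{equation}

Versions of this system underlie much of the initial data used to simulate compact binaries; see \cite{Gourgoulhon}. In 2005, Pfeiffer and York \cite{PY05} solved it numerically for the data $(e+\lambda h,\lambda u)$, where $e$ is the Euclidean metric and $(h,u)$ describes a localized linear gravitational wave. They found no solution above a critical amplitude $\lambda$, and two solutions below it. One of the two is close to flat data. The other appeared to persist as $\lambda\to0$, with growing mass, and it contains a black hole when $\lambda$ is small.

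Several explanations have been given. Baumgarte, \'O Murchadha and Pfeiffer \cite{BOP} found two branches for a scalar model equation in spherical symmetry, and Holst and Kungurtsev \cite{HK} studied that model by numerical continuation. Walsh \cite{Walsh} derived a fold for the full system by a Lyapunov--Schmidt reduction, assuming a solution whose linearization has a one-dimensional kernel and assuming that certain coefficients do not vanish. Modified schemes have been designed to avoid the phenomenon \cite{CC}. To our knowledge, nonuniqueness for the vacuum system \eqref{X}--\eqref{bc} itself has not been proved for any free data.

In this article we prove it, and we show that it is generic. The starting point is an idea of Nguyen \cite{Nguyen}, who studied the conformal method with non-constant mean curvature on closed manifolds, building on \cite{DGH}. He used a scaling symmetry and Leray--Schauder theory to connect large solutions, at small values of a parameter, with a limit system from which one datum has disappeared. In his case that datum is the transverse-traceless tensor. In ours it is the value of $\psi$ at infinity. Nguyen obtains a solution of his limit system from a blow-up analysis. We have no such analysis for \eqref{X}, where $\psi$ occurs with the supercritical power $7$ once $A$ is eliminated. We therefore construct a nondegenerate solution of the limit system directly, and carry its degree back to \eqref{X}.

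\subsection{Statement of results}
Let $D\subset\R^3$ be a nonempty bounded open set and let $K\subset D$ be compact, possibly empty. We fix
\begin{itemize}
\item a smooth metric $g$ on $\R^3$, equal to $e$ outside $K$, with positive Yamabe invariant:
$\int fP_gf\ge c\|f\|_{L^6}^2$ for some $c>0$ and all $f\in C_c^\infty$;
\item a smooth symmetric $2$-tensor $h$ supported in $K$.
\end{itemize}
We write $g_\lambda=g+\lambda h$. The case $g=e$ corresponds to the setting of \cite{PY05}, with compact supports in place of Gaussian tails. The choice $h=0$ is allowed.

Let $\mathcal U$ be the closure, in the $C^1$ norm, of the smooth symmetric $2$-tensors with compact support in $D$. A \emph{solution} is a triple with $\psi,\chi\in C^2$ positive and $\beta\in W^{2,4}_{loc}$ that satisfies \eqref{X}--\eqref{bc}. It is smooth when $u$ is. A sphere is \emph{outer trapped} if its null expansions in the direction of the outward normal are negative. A \emph{TT tensor} is a symmetric, trace-free, divergence-free $2$-tensor.

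The main result is the following.

\begin{Theorem}[\textbf{\textit{Solutions of large mass}}]\label{main}
Let $s>0$. Every nonempty open subset of $\mathcal U$ contains a nonempty open set $\mathcal N$ for which there are numbers $0<a<b<s$ and $\lambda_0>0$ with the following property. For all $u\in\mathcal N$ and $0<\lambda<\lambda_0$, the XCTS equations with data $(g_\lambda,\lambda u)$ have a solution that contains an outer trapped sphere and whose ADM mass satisfies
\[
a\lambda^{-1/3}\le m\le b\lambda^{-1/3}.
\]
\end{Theorem}

Large amplitudes are excluded by an elementary bound, which does not depend on the metric inside $K$.

\begin{Theorem}[\textbf{\textit{Nonexistence of solutions}}]\label{nonex}
Let $S$ be a smooth Euclidean TT tensor with compact support in the unbounded component of $\R^3\setminus K$. There is a constant $C(K,S)$ with the following property. If a smooth metric $g'$ equals $e$ outside $K$, and the XCTS equations with data $(g',u)$ have a solution, then $\left|\int\ip uS\right|\le C(K,S)$.
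\end{Theorem}

Together these give the three regimes seen in \cite{PY05}, and more solutions than were found there.

\begin{Corollary}[\textbf{\textit{The Pfeiffer--York phenomenon is generic}}]\label{corPY}
For every $k\ge1$ there is a dense open set $\mathcal U_k\subset\mathcal U$ such that, for $u\in\mathcal U_k$, the XCTS equations with data $(g_\lambda,\lambda u)$ have
\begin{itemize}
\item[(i)] a solution whose mass stays bounded as $\lambda\to0$, for all small $\lambda>0$;
\item[(ii)] at least $k$ further solutions for all small $\lambda>0$, with pairwise distinct masses of order $\lambda^{-1/3}$, each containing an outer trapped sphere;
\item[(iii)] no solution for all large $\lambda$ such that $g_\lambda$ is a metric.
\end{itemize}
If $u$ is smooth, each solution in (ii) contains a marginally outer trapped surface.
\end{Corollary}

\begin{Corollary}[\textbf{\textit{Unbounded multiplicity}}]\label{corinf}
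For $u$ in a dense $G_\delta$ subset of $\mathcal U$, the number of solutions with data $(g_\lambda,\lambda u)$ tends to infinity as $\lambda\to0$.
\end{Corollary}

Each $\mathcal U_k$ contains smooth tensors, so there are arbitrarily small smooth data with arbitrarily many smooth solutions. Two limitations should be stated. First, density is obtained with concentrated perturbations that are small in $C^1$ but not in $C^2$. We make no claim about every $u$, nor about the particular wave used in \cite{PY05}. Second, we do not prove that the branches meet at a fold.

Section 2 contains estimates that are uniform under rescaling. Theorem \ref{main} is proved in Section 3, and the remaining statements in Section 4.

\section{Preliminaries}

Fix $p\in D\setminus K$ and $0<d<d'$ with $K\subset\{d\le|x-p|\le d'\}$. If $\lambda_1>0$ is small, the metrics $g_\lambda$, $0\le\lambda\le\lambda_1$, have uniformly positive Yamabe invariant. There is then a unique $\varphi_\lambda>0$ with $P_{g_\lambda}\varphi_\lambda=0$ and $\varphi_\lambda\to1$ at infinity \cite{Maxwell}. It depends continuously on $\lambda$ and is harmonic outside $K$. We will decrease $\lambda_1$ finitely many times.

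Put $\delta_1=\min\{1,d/64\}$. A \emph{configuration} is one of the following.
\begin{itemize}
\item A triple $(\lambda,\delta,\varepsilon)$ with $0\le\lambda\le\lambda_1$, $0<\varepsilon\le\delta\le\delta_1$ and
$\kappa:=\lambda\delta^3\varepsilon^{-3}\le1$. To it we attach
\[
\gamma_{ij}(y)=(g_\lambda)_{ij}(p+\delta y),\qquad \varphi(y)=\varphi_\lambda(p+\delta y)/\varphi_\lambda(p).
\]
\item The \emph{limit configuration}, in which $\gamma=e$, $\varphi=1$ and $\varepsilon=\kappa=0$.
\end{itemize}
Unless stated otherwise, operators and integrals refer to $\gamma$, and constants $C$ do not depend on the configuration. We write
\[
r=|y|,\qquad\rho=(1+r^2)^{1/2},\qquad\omega=\varepsilon+\rho^{-1}.
\]
The metric $\gamma$ is uniformly equivalent to $e$, equals $e$ outside $\{d\le\delta r\le d'\}$, and satisfies $|\partial^i\gamma|\le C\rho^{-i}$ for $i=1,2$. Moreover $C^{-1}\le\varphi\le C$ and $\rho|\nabla\varphi|\le C$.

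We will solve \eqref{X} for the metric $\gamma$ with the boundary conditions
\begin{equation}\label{bce}
\psi/\varphi\to\varepsilon,\qquad\chi/\varphi\to1,\qquad\text{and }\beta\to0\text{ if }\varepsilon>0 .
\end{equation}
In the limit configuration we call this the \emph{limit system}.

\begin{Remark}\label{scaling}
Let $\varepsilon>0$, $c=\varphi_\lambda(p)$ and $x=p+\delta y$. Substitution shows that $(\bar\psi,\bar\chi,\bar\beta)$ solves \eqref{X}--\eqref{bc} with data $(g_\lambda,\lambda\bar u)$ if and only if
\[
\psi(y)=\frac\varepsilon c\,\bar\psi(x),\qquad\chi(y)=\frac1c\,\bar\chi(x),\qquad\beta(y)=\frac{c^2}{\varepsilon^3}\,\bar\beta(x)
\]
solves \eqref{X}, \eqref{bce} with data $(\gamma,u)$, where
\begin{equation}\label{uresc}
u(y)=c^2\kappa\delta^{-2}\,\bar u(p+\delta y).
\end{equation}
Here tensors are identified with their components, and $A(y)=\delta(\varepsilon/c)^4\bar A(x)$.

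Suppose that $\bar\psi-1=O(|x|^{-1})$, $\nabla\bar\psi=O(|x|^{-2})$ and $P_{g_\lambda}\bar\psi\in L^1$, as will hold for the solutions we construct. The ADM mass is $m=-\frac1{2\pi}\lim\oint\partial_r\bar\psi$. Green's formula for $\bar\psi$ and $\varphi_\lambda$ gives
\begin{equation}\label{mass}
m=m_\lambda+\frac{c^2}{16\pi}\,\frac\delta\varepsilon\int\varphi|A|^2\psi^{-7},
\end{equation}
where $m_\lambda$ is the mass of $\varphi_\lambda^4g_\lambda$. It is bounded for $0\le\lambda\le\lambda_1$.
\end{Remark}

Let $\Omega_0=\{r<2\}$ and $\Omega_j=\{2^{j-1}<r<2^{j+1}\}$ for $j\ge1$. Let $\Omega_j^*$ be the union of $\Omega_j$ and its neighbors. For a symmetric $2$-tensor $B$, let $[B]_j$ be the norm of $B(2^j\,\cdot)$ in $W^{1,4}(2^{-j}\Omega_j)$. Using Euclidean norms, put
\[
\|B\|_X^2=\sum_j2^{3j}\sup_{\Omega_j}|B|^2,\qquad\|B\|_{X^1}^2=\sum_j2^{3j}[B]_j^2 .
\]
Let $X$ and $X^1$ be the Banach spaces of continuous symmetric $2$-tensors for which these norms are finite. Then $X^1\subset X\subset L^2$, and $C_c^\infty$ is dense in $X$ and in $X^1$. We write $\|B\|_{X^1,R}$ when the sum is restricted to the $\Omega_j$ contained in $\{r>R\}$.

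The identity $P(\varphi z)=-8\varphi^{-1}\dv(\varphi^2\nabla z)$ gives the maximum principle for quotients by $\varphi$. By \cite{LSW}, it also shows that the Green operator $G$ of $P$ has a symmetric kernel uniformly comparable to $|y-y'|^{-1}$. Since $\int_{\Omega_j}|y-y'|^{-1}dy'\le C2^{3j}/\max\{2^j,\rho(y)\}$, we obtain for $B,B'\in X$
\begin{gather}
\rho\,G(|B||B'|)+G(\rho|B||B'|)\le C\|B\|_X\|B'\|_X,\label{pot}\\
G(\rho|B|^2)(y)\le C\sum_j2^{3j}\sup_{\Omega_j}|B|^2\,\min\{1,2^j/\rho(y)\}.\label{pottail}
\end{gather}
The right side of \eqref{pottail} tends to $0$ as $y\to\infty$, uniformly for $B$ in a compact subset of $X$.

When $A$ is regarded as given, both scalar equations obey the maximum principle. This observation also underlies the scheme of \cite{CC}. For $M\ge1$ let
\[
\mathcal D_M=\Bigl\{B\in X:\ \|B\|_X\le M,\quad\varepsilon+\int_{r<M}|B|_e^2\,dy\ge M^{-1}\Bigr\}.
\]

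\begin{Lemma}\label{scalar}
Let $B\in\mathcal D_M$ and $A=\omega^{7/2}B$. Then \eqref{Xa}--\eqref{Xb} have a unique positive solution $\psi,\chi\in W^{2,4}_{loc}$ satisfying \eqref{bce}. With $V=|A|^2\psi^{-8}$ and $C=C(M)$, we have $V\le C\rho|B|^2$ and
\begin{gather}
\psi=\varepsilon\varphi+G(|A|^2\psi^{-7}),\qquad\chi=\varphi-7G(V\chi),\label{int}\\
C^{-1}\omega\le\psi\le C\omega,\qquad C^{-1}\le\chi\le C,\qquad\rho|\nabla\psi|\le C\omega,\qquad\rho|\nabla\chi|\le C.\label{sb}
\end{gather}
\end{Lemma}

\begin{proof}
The function $\psi_0=\varepsilon\varphi+G(|B|^2)$ is comparable to $\omega$, by \eqref{pot} and the definition of $\mathcal D_M$. Hence, for a large $t=t(M)$, $t\psi_0$ is a supersolution of \eqref{Xa} and $t^{-1}\psi_0$ is a subsolution. Solve \eqref{Xa} between them on large balls, with boundary values $\psi_0$. By the maximum principle these solutions satisfy $0\le\psi-\varepsilon\varphi\le CG(|B|^2)$. A subsequence converges to the required $\psi$.

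We get $V\le C|B|^2/\omega\le C\rho|B|^2$. By \eqref{pot} and \eqref{pottail}, $v=\varphi^{-1}G(V\varphi)$ is bounded by $C$ and tends to $0$ at infinity. The equation for $z=\chi/\varphi$ is
\[
-8\dv(\varphi^2\nabla z)+7\varphi^2Vz=0 .
\]
It has the supersolution $1$ and the subsolution $e^{-7v}$, and so it has a solution between them.

Uniqueness and \eqref{int} follow from the maximum principle. The gradient bounds are the rescaled interior estimates on $\Omega_j^*$, since $\rho^3|B|^2\le C$.
\end{proof}

We turn to the vector equation. We use the trace-free Korn inequality \cite{Dain}: for a smooth metric on the closure of a bounded connected Lipschitz domain $\Omega\subset\R^3$,
\[
\|v\|_{H^1(\Omega)}\le C\bigl(\|Lv\|_{L^2(\Omega)}+\|v\|_{L^2(\Omega)}\bigr).
\]
Conformal Killing fields, that is, solutions of $LZ=0$, are smooth and form a finite-dimensional space. One that vanishes on an open set is zero. For the Euclidean metric they form a $10$-dimensional space of polynomials of degree at most $2$. Rellich's theorem gives three consequences.
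\begin{itemize}
\item[(K1)] For each $v$ there is a conformal Killing field $Z$ with $\|v-Z\|_{H^1(\Omega)}\le C\|Lv\|_{L^2(\Omega)}$.
\item[(K2)] In Korn's inequality, $\|v\|_{L^2(\Omega)}$ may be replaced by the $L^2$ norm over any fixed nonempty open subset.
\item[(K3)] In every configuration, $\|v\|_{L^6}+\|\partial v\|_{L^2}\le C\|Lv\|_{L^2}$ for $v\in C_c^\infty(\R^3)$.
\end{itemize}
To see (K3), start from the identity $\int|Lv|^2=\int2|\nabla v|^2+\frac23(\dv v)^2-2\mathrm{Ric}(v,v)$ for the metric $g$. If the inequality failed for $g$, there would be a nonzero conformal Killing field in $L^6$. This is impossible, since such a field is a polynomial near infinity. The inequality persists for $g_\lambda$ when $\lambda_1$ is small, and it is invariant under dilations.

We also use the standard interior estimate for strongly elliptic systems. If $\dv(N^{-1}(Lv-F))=0$ in $\Omega$, and $\Omega'\Subset\Omega$, then
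\begin{equation}\label{ell}
\|v\|_{W^{2,4}(\Omega')}\le C\bigl(\|v\|_{H^1(\Omega)}+\|F\|_{W^{1,4}(\Omega)}\bigr).
\end{equation}
The constant depends only on the domains, the ellipticity and $C^2$ norm of the metric, and $\sup|\nabla\log N|$.

Let $\mathcal H$ be the Hilbert space of tensors $A$ that are TT in the sense of distributions and satisfy $\omega^{-7/2}A\in L^2$. Suppose that $N\omega^7$ lies between two positive constants and that $\omega^{7/2}u\in L^2$. By the Riesz theorem there is a unique $A=A(N,u)\in\mathcal H$ with
\begin{equation}\label{proj}
\int\ip{2NA+u}{S}=0\qquad\text{for all }S\in\mathcal H .
\end{equation}

\begin{Lemma}\label{vector}
Assume that $M^{-1}\le N\omega^7\le M$, $\rho|\nabla N|\le MN$ and $U=\omega^{7/2}u\in X^1$. Put $B=\omega^{-7/2}A(N,u)$. Then, with $C=C(M)$ and for all $R\ge1$,
\begin{align}
\|B\|_{X^1}&\le C\|U\|_{X^1},\label{vb}\\
\|B\|_{X^1,CR}&\le C\bigl(\|B\|_{L^2(r>R)}+\|U\|_{X^1,R}+\kappa_R\|U\|_{X^1}\bigr),\label{vt}
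\end{align}
where $\kappa_R=\kappa$ if $\delta R\le C$, and $\kappa_R=0$ otherwise and in the limit configuration. If $\varepsilon>0$, then $2NA(N,u)=L\beta-\mathring u$ for some $\beta\in W^{2,4}_{loc}$ that tends to $0$ at infinity.
\end{Lemma}

\begin{proof}
Write $A=A(N,u)$ and $F=2NA+\mathring u$. Taking $S=A$ in \eqref{proj} gives
\[
\|B\|_{L^2}\le C\|U\|_{L^2},\qquad E:=\|\omega^{7/2}F\|_{L^2}\le C\|U\|_{L^2}.
\]
Among trace-free tensors, $\mathcal H$ is the annihilator of $L(C_c^\infty)$, and $F$ annihilates $\mathcal H$. So $F$ is a limit of tensors $Lv_i$, $v_i\in C_c^\infty$, in the norm defining $E$. By (K1), on each ball we have $F=L\beta$ for some $\beta\in H^1$. If $\varepsilon>0$, (K3) gives a global such $\beta$, with
\begin{equation}\label{L6}
\|\beta\|_{L^6}+\|\partial\beta\|_{L^2}\le C\varepsilon^{-7/2}E .
\end{equation}
In all cases $\dv(N^{-1}(L\beta-\mathring u))=0$. By \eqref{L6} and \eqref{ell}, rescaled to $\Omega_j^*$, we have $\beta\in W^{2,4}_{loc}$ and $\beta=O(r^{-1/2})$ when $\varepsilon>0$.

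Let $J$ be the set of $j$ for which $\Omega_j^*$ meets $\{d\le\delta r\le d'\}$. In the limit configuration let $J=\emptyset$. The number of elements of $J$ is bounded. If $j\notin J$, the metric is Euclidean on $\Omega_j^*$. We subtract a conformal Killing field from $\beta$ using (K1), and apply \eqref{ell} after rescaling. This gives
\begin{equation}\label{loc}
2^{3j/2}[B]_j\le C\Bigl(\|B\|_{L^2(\Omega_j^*)}+\sum_{|i-j|\le1}2^{3i/2}[U]_i\Bigr).
\end{equation}

For $j\in J$ more care is needed, because the constant in (K1) for $g_\lambda$ need not stay bounded as $\lambda\to0$. We first bound $\beta$ itself. Consider the Euclidean annuli
\[
\Sigma_i=\{2^{i+2}d'<\delta r<2^{i+4}d'\},\qquad 0\le i\le i_1,
\]
where $i_1$ is the first index with $2^{i_1}\ge\delta/\varepsilon$. Put $r_i=2^i/\delta$, and let $|\cdot|_i$ denote the quadratic mean over $\Sigma_i$. On $\Sigma_i$ the weight $\omega$ is comparable to $1/r_i$, so $|F|_i\le Cr_i^2E$. By (K1) there are polynomials $Z_i$ of degree at most $2$ with $|\beta-Z_i|_i\le Cr_i^3E$. Comparing them on $\Sigma_i\cap\Sigma_{i+1}$, and using the equivalence of norms on such polynomials, we get
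\[
\sup_{\Sigma_0}|Z_i-Z_{i+1}|\le Cr_i^3E .
\]
Since $r_{i_1}$ is comparable to $1/\varepsilon$, \eqref{L6} gives $|\beta|_{i_1}\le C\varepsilon^{-3}E$. Hence $\sup_{\Sigma_0}|Z_{i_1}|\le C\varepsilon^{-3}E$. Summing over $i$, we find $|\beta|_0\le C\varepsilon^{-3}E$.

Now use the variable $x=p+\delta y$ on the fixed annulus $\Sigma=\{d/32<|x-p|<32d'\}$. The field $\beta_1(x)=\delta\beta(y)$ satisfies $L_{g_\lambda}\beta_1=F$. Also $\|F\|_{L^2(\Sigma)}\le C\delta^{-2}E\le C\delta\varepsilon^{-3}E$. The operators $L_{g_\lambda}$ and $L_g$ differ by a first order operator with coefficients $O(\lambda)$ in $C^1$. So (K2) for $g$ gives $\|\beta_1\|_{H^1(\Sigma)}\le C\delta\varepsilon^{-3}E$ if $\lambda_1$ is small. Therefore
\[
\lambda\|\beta_1\|_{H^1(\Sigma)}\le C\kappa\delta^{-2}E .
\]
By (K1) for $g$, we can write $\beta_1=Z+\beta_2$ with $L_gZ=0$ and
\[
\|\beta_2\|_{H^1(\Sigma)}\le C\bigl(\|F\|_{L^2(\Sigma)}+\kappa\delta^{-2}E\bigr).
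\]
The field $Z$ lies in a fixed finite-dimensional space, and $\|Z\|_{H^1}\le C\|\beta_1\|_{H^1}$. Thus $L_{g_\lambda}Z=O(\kappa\delta^{-2}E)$ in $C^1$ on compact subsets of $\Sigma$. Apply \eqref{ell} to $\beta_2$, with $\mathring u-L_{g_\lambda}Z$ as the source. For $j\in J$ we obtain
\[
[F]_j\le C\bigl(\|F\|_{L^2(\Sigma)}+\|u\|_{W^{1,4}(\Sigma)}+\kappa\delta^{-2}E\bigr).
\]
For these $j$, $2^{3j/2}\omega^{7/2}$ is comparable to $\delta^2$ on $\Omega_j$. So \eqref{loc} holds for $j\in J$, with the extra term $C\kappa E$, and with $\Omega_j^*$ replaced by the boundedly many $\Omega_i$ that meet $\{d/32<\delta r<32d'\}$. Squaring and summing over $j$ gives \eqref{vb} and \eqref{vt}.
\end{proof}

\begin{Lemma}\label{dense}
In the limit configuration, the compactly supported elements are dense in $\mathcal H$.
\end{Lemma}

\begin{proof}
Let $S\in\mathcal H$. Let $\zeta$ be a cutoff function equal to $1$ near $0$, with $\nabla\zeta$ supported in $\Omega_j$ and $|\nabla\zeta|\le C2^{-j}$. For $v\in H^1_{loc}$ we have $\int\ip S{L(\zeta v)}=0$, and hence
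\[
\int\ip{\zeta S}{Lv}=-2\int S(\nabla\zeta,v).
\]
The right side depends only on $v|_{\Omega_j}$, and the left side vanishes on conformal Killing fields. By (K1), both sides are bounded by $C\|S\|_{L^2(\Omega_j)}\|Lv\|_{L^2(\Omega_j)}$. By the Riesz theorem they equal $\int\ip{S'}{Lv}$ for some trace-free symmetric $S'$, supported in $\overline\Omega_j$, with $\|S'\|_{L^2}\le C\|S\|_{L^2(\Omega_j)}$. Then $\zeta S-S'$ is a compactly supported TT tensor, and it tends to $S$ in $\mathcal H$ as $j\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
There are four steps.

\step1{A compact operator and its limit.}
Fix a configuration and a tensor $u$ with $U=\omega^{7/2}u\in X^1$. For $B\in\mathcal D_M$, let $\psi,\chi$ be given by Lemma \ref{scalar} and put $N=\chi\psi^{-7}$. By \eqref{sb}, Lemma \ref{vector} applies to $N$. We define
\[
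T(B)=\omega^{-7/2}A(N,u)\in X^1 .
\]
If $\varepsilon>0$, a fixed point of $T$ gives a solution of \eqref{X}, \eqref{bce} with $A=\omega^{7/2}B$. This tensor is locally H\"older continuous, so $\psi,\chi\in C^2$.

Consider a sequence of configurations and tensors $U_i\in X^1$, with operators $T_i$, in one of two cases:
\begin{itemize}
\item[(a)] the configuration and $U_i=U$ do not depend on $i$, and $T=T_i$;
\item[(b)] $\delta_i\to0$, $\kappa_i\to0$, $U_i\to U$ in $X^1$, and $T$ is the operator defined by the limit configuration and $U$.
\end{itemize}
Let $B_i$ belong to a closed set contained in the domains $\mathcal D_M$ of all these operators. We claim that
\begin{equation}\label{claim}
\begin{gathered}
T_i(B_i)\text{ has a subsequence converging in }X;\\
\text{if }B_i\to B\text{ in }X,\text{ then }T_i(B_i)\to T(B)\text{ in }X.
\end{gathered}
\end{equation}
In particular, case (a) says that each operator $T$ is continuous and compact.

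Write $\widetilde B_i=T_i(B_i)$ and $n_i=N_i\omega_i^7$. By \eqref{sb} and \eqref{vb}, after passing to a subsequence, $n_i\to n$ and $\widetilde B_i\to\widetilde B$ locally uniformly, and $\widetilde B_i\to\widetilde B$ weakly in $L^2$. The function $n$ lies between two positive constants. In case (b), $\omega_i\to1/\rho$, and $\gamma_i=e$ on any given compact set for large $i$. In both cases, therefore, $\omega^{7/2}\widetilde B$ belongs to the space $\mathcal H$ associated with $T$.

We can pass to the limit in \eqref{proj}. In case (a) this is possible for every $S\in\mathcal H$. In case (b) it is possible for compactly supported $S\in\mathcal H$, which are TT for $\gamma_i$ when $i$ is large, and this suffices by Lemma \ref{dense}. Thus
\begin{equation}\label{ident}
\omega^{7/2}\widetilde B=A(n\omega^{-7},\omega^{-7/2}U).
\end{equation}
Testing \eqref{proj} with its own solution gives
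\[
2\int n_i|\widetilde B_i|^2=-\int\ip{U_i}{\widetilde B_i}\longrightarrow-\int\ip U{\widetilde B}=2\int n|\widetilde B|^2 .
\]
Together with the local uniform convergence, this yields
\[
\lim_{R\to\infty}\limsup_{i\to\infty}\|\widetilde B_i\|_{L^2(r>R)}=0 .
\]
The last term in \eqref{vt} vanishes for large $R$ in case (a), and tends to $0$ with $i$ in case (b). So the tails of $\widetilde B_i$ are uniformly small in $X^1$, and $\widetilde B_i\to\widetilde B$ in $X$. This proves the first assertion of \eqref{claim}.

Now suppose that $B_i\to B$ in $X$. By elliptic estimates, a subsequence of $(\psi_i,\chi_i)$ converges in $C^1_{loc}$ to a solution of \eqref{Xa}--\eqref{Xb} for $B$. In case (b), $\varphi_i\to1$ locally uniformly. By \eqref{int}, \eqref{pot} and \eqref{pottail}, the functions $\psi_i-\varepsilon_i\varphi_i$ and $\chi_i-\varphi_i$ tend to $0$ at infinity, uniformly in $i$. So the limit satisfies \eqref{bce}, and it is the solution given by Lemma \ref{scalar}. Then \eqref{ident} reads $\widetilde B=T(B)$. The limit does not depend on the subsequence, which proves \eqref{claim}.

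\step2{A nondegenerate solution of the limit system.}
In this step we work in the limit configuration. Put
\[
\mathcal X=\rho^{-7/2}X,\qquad\mathcal T=\mathcal H\cap\rho^{-7/2}X^1,
\]
with the induced norms. The space $\mathcal T$ is nonzero. Indeed, let $(\xi/|\xi|,e_1(\xi),e_2(\xi))$ be a smooth orthonormal frame on a small ball away from the origin, and let $f\not\equiv0$ be smooth and supported in that ball. The real and imaginary parts of the Fourier transform of $f\,(e_1\otimes e_2+e_2\otimes e_1)$ are TT tensors of Schwartz class.

For $A=\rho^{-7/2}B\in\mathcal X\setminus\{0\}$, Lemma \ref{scalar} provides $\psi_A$, $\chi_A$ and $N_A=\chi_A\psi_A^{-7}$. We first show that they depend analytically on $A$. Let $\mathcal M$ be the Banach algebra of $C^1$ functions $f$ for which $|f|+\rho|\nabla f|$ is bounded. It acts by multiplication on $X$ and on $X^1$. By \eqref{pot}, and the same computation for the kernel $|y-y'|^{-2}$, the maps
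\begin{equation}\label{bil}
(B,B')\mapsto\rho\,G\ip B{B'},\qquad(B,B')\mapsto G(\rho\ip B{B'})
\end{equation}
are bounded from $X\times X$ to $\mathcal M$.

For fixed $B$ these maps are compact in $B'$. By density it is enough to check this when $B$ is supported in a ball. The potentials are then locally bounded in $C^{1,1/2}$. Outside the ball they are harmonic and tend to $0$, so their weighted norms far from the ball are controlled by their values on a fixed sphere. Compactness follows from the Arzel\`a--Ascoli theorem.

With $w=\rho\psi_A\in\mathcal M$, the equations \eqref{int} become
\[
w=\rho\,G(w^{-7}|B|^2),\qquad\chi=1-7G(\rho w^{-8}|B|^2\chi).
\]
The linearization of the first equation in $w$, and that of the second in $\chi$, have the form identity plus compact. Both are injective, by the maximum principle for $P+7V$. By the implicit function theorem, $w$, $\chi_A$ and $\rho^{-7}N_A$ are real analytic maps from $\mathcal X\setminus\{0\}$ to $\mathcal M$. Differentiating the two equations and using \eqref{bil} shows that their derivatives are compact operators. We write $N_A'[H]$ for the derivative of $N_A$ in the direction $H$.

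For $F\in\rho^{7/2}X^1$, put $\Pi_NF=A(N,-2F)$. Thus $\int N\ip{\Pi_NF}S=\int\ip FS$ for all $S\in\mathcal H$. By Lemma \ref{vector}, $\Pi_N$ is bounded with values in $\mathcal T$. It depends analytically on $\rho^{-7}N\in\mathcal M$, because
\[
\Pi_N=(\Pi_{N_0}\circ N)^{-1}\Pi_{N_0}
\]
for $N$ near $N_0$, and $\Pi_{N_0}\circ N_0$ is the identity of $\mathcal T$. Hence, for $A\in\mathcal T\setminus\{0\}$,
\[
\mathcal K_AH=\Pi_{N_A}\bigl(N'_A[H]\,A\bigr)
\]
defines a compact operator from $\mathcal X$ to $\mathcal T$ that depends analytically on $A$.

We now show that $I+\mathcal K_A$ is the Hessian of the analytic function
\[
\mu(A)=\int|A|^2\psi_A^{-7}>0 .
\]
Let $f=|A|^2\psi_A^{-7}$, and let a prime denote the derivative in a direction $S$. Then $\psi'=Gf'$ and $f'=2\psi^{-7}\ip AS-7V\psi'$. Since $1=\chi+7G(V\chi)$ and $G$ is symmetric,
\[
D\mu(A)[S]=\int f'=\int\chi\,(f'+7V\psi')=2\int N_A\ip AS .
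\]
(This is a form of Hamilton's equation for the mass; compare \cite{RT}.) Differentiating again, we get for $H,S\in\mathcal T$
\begin{equation}\label{hess}
D^2\mu(A)[H,S]=2\int N_A\ip{(I+\mathcal K_A)H}S .
\end{equation}
So the kernel of the Hessian on $\mathcal T$ is the finite-dimensional space $E_A=\ker(I+\mathcal K_A)$. Moreover $\psi_{tA}=t^{1/4}\psi_A$ for $t>0$, by uniqueness. Therefore
\begin{equation}\label{hom}
\mu(tA)=t^{1/4}\mu(A),\qquad D^2\mu(A)[A,A]=-\tfrac3{16}\mu(A)\ne0 .
\end{equation}

\emph{We claim that $E_{A_*}=\{0\}$ for some $A_*\in\mathcal T\setminus\{0\}$.} The proof uses the classical fact that a gradient map of constant rank has flat fibers \cite{HN}. We include the argument.

Suppose that the minimum $\ell$ of $\dim E_A$ is positive, and let it be attained at $A_0$. Let $Q$ be a projection of $\mathcal T$ onto the range of $I+\mathcal K_{A_0}$. For $A$ near $A_0$, the kernel of $Q(I+\mathcal K_A)$ is an $\ell$-dimensional graph over $E_{A_0}$ that depends smoothly on $A$. It contains $E_A$, so it equals $E_A$ by minimality of $\ell$. Thus the spaces $E_A$ form a smooth bundle near $A_0$, and there are projections $\pi_A$ onto $E_A$ that depend smoothly on $A$.

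Let $Z$ and $W$ be smooth sections of this bundle. Differentiating $D^2\mu[Z,S]=0$ in a direction $S'$ gives
\[
D^3\mu[Z,S,S']+D^2\mu[\partial_{S'}Z,S]=0\qquad\text{for all }S,S'\in\mathcal T .
\]
The choice $S=W(A)$ shows that $D^3\mu[Z,W,\cdot\,]=0$. The choice $S'=W(A)$ then shows that $\partial_WZ\in E_A$. Along an integral curve of $W$, the derivative of a frame of $E_A$ therefore lies in the span of the frame. Hence $E_A$ is constant along the curve.

Take $H\in E_{A_0}\setminus\{0\}$ and $W(A)=\pi_AH$. Along the integral curve through $A_0$ we have $E_A=E_{A_0}$, so $W=H$ and the curve is $A_0+tH$. It follows that $t\mapsto\mu(A_0+tH)$ has zero second derivative near $t=0$. By \eqref{hom}, $H$ is not a multiple of $A_0$, so the line $A_0+\R H$ avoids the origin. The function $t\mapsto\mu(A_0+tH)$ is thus analytic on $\R$, and hence affine. Being positive, it is constant. But
\[
\mu(A_0+tH)=t^{1/4}\mu(H+t^{-1}A_0)\to\infty\qquad\text{as }t\to+\infty .
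\]
This contradiction proves the claim.

Fix such an $A_*$, and put
\[
u_*=-2N_{A_*}A_*,\qquad U_*=\rho^{-7/2}u_*\in X^1,\qquad B_*=\rho^{7/2}A_* .
\]
Then $(\psi_{A_*},\chi_{A_*},0)$ solves the limit system with datum $u_*$. Let $T_*$ be the operator of Step 1 for the limit configuration and $u_*$. In the variable $A$ it is the map $A\mapsto\Pi_{N_A}(N_{A_*}A_*)$. It fixes $A_*$, and its derivative there is $-\mathcal K_{A_*}$. An element of the kernel of $I+\mathcal K_{A_*}$ in $\mathcal X$ belongs to $\mathcal T$, so it is zero.

By the Leray--Schauder index theorem (see \cite[\S8]{Deimling}), a fixed point of a compact map at which the derivative does not have the eigenvalue $1$ is isolated and has index $\pm1$. So there are $M$ and a closed ball $\mathcal B\subset\mathcal D_M$ centered at $B_*$ such that $B_*$ is the only fixed point of $T_*$ in $\mathcal B$, and
\begin{equation}\label{deg}
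\deg(I-T_*,\mathcal B,0)=\pm1 .
\end{equation}
Note that $\mathcal B\subset\mathcal D_M$ in every configuration.

Finally, consider
\[
\Theta=2+4r\,\frac{\partial_r\psi}{\psi}+r|A|\psi^{-4}.
\]
Where $\gamma=e$, a coordinate sphere has mean curvature $\psi^{-2}(2/r+4\partial_r\psi/\psi)$ for the metric $\hat g$. The trace of $\hat k$ on the sphere is at most $|\hat k|_{\hat g}=\psi^{-6}|A|$ in absolute value. So a sphere on which $\Theta<0$ is outer trapped. The quantity $\Theta$ is unchanged by the scaling of Remark \ref{scaling}.

For $A=A_*$, both $r\psi$ and $-r^2\partial_r\psi$ tend to $\mu(A_*)/32\pi$ at infinity. This is clear for a compactly supported density, and follows in general from the boundedness of \eqref{bil}. Also $r|A_*|\psi^{-4}\le C\rho^{3/2}|B_*|\to0$. Hence $\Theta\to-2$. We fix $R_*$ such that $\Theta<0$ on $\{r=R_*\}$ for this solution.

\step3{Application of the Leray--Schauder degree.}
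We show that there is $\eta\in(0,1)$ with the following property. In any configuration with $\varepsilon>0$, if
\begin{equation}\label{small}
\delta<\eta,\qquad\kappa<\eta,\qquad\|\omega^{7/2}u-U_*\|_{X^1}<\eta,
\end{equation}
then $T$ has a fixed point in $\mathcal B$ for which $\gamma=e$ and $\Theta<0$ on $\{r=R_*\}$.

Otherwise there is a sequence of counterexamples as in case (b) of Step 1, with limit operator $T_*$. Suppose that, along a subsequence,
\[
B_i=(1-t_i)T_*(B_i)+t_iT_i(B_i),\qquad B_i\in\mathcal B,\quad t_i\in[0,1].
\]
By the first assertion of \eqref{claim}, a further subsequence of $B_i$ converges to some $B\in\mathcal B$. By the second, $B=T_*(B)$. Hence $B=B_*$.

In particular, for large $i$ the homotopy $(1-t)T_*+tT_i$ has no fixed point on $\partial\mathcal B$. By \eqref{deg}, $T_i$ has a fixed point $B_i\in\mathcal B$, and the same argument shows that $B_i\to B_*$. By Step 1, $\psi_i\to\psi_{A_*}$ in $C^1_{loc}$. So for large $i$ we have $\gamma_i=e$ and $\Theta<0$ on $\{r=R_*\}$. This is a contradiction.

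\step4{Return to the original data.}
The given open subset of $\mathcal U$ contains some $u_0\in C_c^\infty(D)$. We first remove the Taylor polynomial of $u_0$ at $p$ by a change of shift.

The Euclidean operator $L$ maps the $60$-dimensional space of polynomial vector fields of degree at most $3$ to the $50$-dimensional space of trace-free polynomial tensors of degree at most $2$. Its kernel has dimension $10$, so it is onto. After cutting off, we can therefore write
\[
u_0=u_1+Lv+qe,\qquad|u_1|+|x-p|\,|\nabla u_1|\le C|x-p|^3,
\]
where the vector field $v$ and the function $q$ are smooth, with compact support in $D\setminus K$. The term $qe$ does not enter \eqref{X}. The term $Lv$ is absorbed by adding $\lambda v$ to the shift. So we may replace $u_0$ by $u_1$ when solving the equations.

Choose $u_\sharp\in C_c^\infty(\R^3)$ with $\|\rho^{-7/2}u_\sharp-U_*\|_{X^1}<\eta/4$, and put $c_0=\varphi_0(p)$. For parameters $\kappa,\delta,\nu>0$, let $\mathcal N$ be the set of tensors
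\[
u_0+\frac{\delta^2}{c_0^2\kappa}\,u_\sharp\Bigl(\frac{x-p}\delta\Bigr)+u',\qquad u'\in\mathcal U,\quad\|u'\|_{C^1}<\nu .
\]
For $0<\lambda\le\min\{\kappa,\lambda_1\}$, we use the configuration $(\lambda,\delta,\varepsilon)$ with
\[
\varepsilon=\delta(\lambda/\kappa)^{1/3}\le\delta .
\]
This agrees with the definition of $\kappa$ in Section 2. By \eqref{uresc}, the rescaled datum is
\[
u(y)=\frac{c^2}{c_0^2}\,u_\sharp(y)+c^2\kappa\delta^{-2}(u_1+u')(p+\delta y).
\]
The second term is supported in $\{r\le C/\delta\}$, where $\omega\le C/\rho$. There we have $[u_1(p+\delta\,\cdot)]_j\le C\delta^32^{3j}$ and $[u'(p+\delta\,\cdot)]_j\le C\nu$. Hence
\[
\bigl\|\omega^{7/2}\kappa\delta^{-2}u_1(p+\delta\,\cdot)\bigr\|_{X^1}^2\le C\kappa^2\delta^2\sum_{2^j\le C/\delta}2^{2j}\le C\kappa^2,
\]
and the corresponding norm for $u'$ is at most $C\kappa\delta^{-2}\nu$. As $\lambda\to0$ with $\kappa$ and $\delta$ fixed, $(c/c_0)^2\omega^{7/2}u_\sharp\to\rho^{-7/2}u_\sharp$ in $X^1$. Thus, for small $\lambda$,
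\begin{equation}\label{final}
\|\omega^{7/2}u-U_*\|_{X^1}\le\eta/2+C_1\kappa+C_1\kappa\delta^{-2}\nu,
\end{equation}
with $C_1$ independent of $\kappa,\delta,\nu$.

For $B\in\mathcal B$, \eqref{sb} shows that $\frac{c^2}{16\pi}\int\varphi|A|^2\psi^{-7}$ lies in an interval $[C_2^{-1},C_2]$, with $C_2\ge1$ independent of the configuration. We now choose the parameters in the following order.
\begin{itemize}
\item Choose $\kappa<\eta$ with $C_1\kappa<\eta/4$ and $2C_2\kappa^{1/3}<s$.
\item Choose $\delta<\min\{\eta,\delta_1\}$ so small that the center of $\mathcal N$ lies in the given open subset of $\mathcal U$. This is possible because the added tensor is supported near $p$ and has $C^1$ norm $O(\delta/\kappa)$.
\item Choose $\nu$ so small that $\mathcal N$ lies in that open subset and $C_1\kappa\delta^{-2}\nu<\eta/4$.
\end{itemize}
By \eqref{final}, the conditions \eqref{small} hold for all small $\lambda$, uniformly on $\mathcal N$. Step 3 and Remark \ref{scaling} then give a solution of \eqref{X}--\eqref{bc} in which the sphere $\{|x-p|=\delta R_*\}$ is outer trapped. Since $\delta/\varepsilon=(\kappa/\lambda)^{1/3}$ and $m_\lambda$ is bounded, \eqref{mass} gives
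\[
(2C_2)^{-1}\kappa^{1/3}\le\lambda^{1/3}m\le2C_2\kappa^{1/3}
\]
for all small $\lambda$. We take these two bounds as $a$ and $b$.
\end{proof}

\section{Nonexistence and applications of Theorem \ref{main}}

We first treat large amplitudes. As in \cite{Nguyen}, the proof uses the orthogonality of TT tensors to the range of $L$.

\begin{proof}[Proof of Theorem \ref{nonex}]
Let $(\psi,\chi,\beta)$ be a solution, and put $V=|A|^2\psi^{-8}$ and $\alpha=\chi/\psi$. Equations \eqref{Xa} and \eqref{Xb} give
\[
\dv(\psi^2\nabla\alpha)=V\psi^2\alpha\ge0 .
\]
Since $\alpha\to1$ at infinity, we have $\alpha\le1$. Therefore
\[
V=\frac{\psi^4|L\beta-\mathring u|^2}{4\alpha^2}\ge\frac14\psi^4|L\beta-\mathring u|^2 .
\]
Choose a smooth connected exterior domain $\Omega$ that contains the support of $S$ and whose closure is disjoint from $K$. On $\Omega$ the function $\psi$ is positive and superharmonic. So it dominates the harmonic function that vanishes on $\partial\Omega$ and tends to $1$ at infinity. Hence $\psi\ge c(K,S)>0$ on the support of $S$.

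Let $\zeta\in C_c^\infty(\Omega)$ be equal to $1$ on the support of $S$. Multiply the equation $P\psi=V\psi$ by $\zeta^2/\psi$ and integrate by parts. This gives
\[
\int V\zeta^2=8\int\Bigl(\frac{2\zeta\ip{\nabla\zeta}{\nabla\psi}}\psi-\frac{\zeta^2|\nabla\psi|^2}{\psi^2}\Bigr)\le8\int|\nabla\zeta|^2 .
\]
So the $L^2$ norm of $L\beta-\mathring u$ on the support of $S$ is at most $C(K,S)$. Since $\int\ip{L\beta}S=0$, we have $\int\ip uS=\int\ip{\mathring u-L\beta}S$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corPY}]
Assertion (i) holds for every $u\in\mathcal U$. Use the configuration $\delta=\varepsilon=\delta_1$, for which $\kappa=\lambda$. The unit ball of $X$ is then contained in $\mathcal D_M$ with $M=1/\delta_1$. By \eqref{uresc} and \eqref{vb}, $\|T(B)\|_X\le C(u)\lambda$ on that ball. For small $\lambda$, Step 1 and Schauder's theorem give a fixed point with $\|B\|_X\le C(u)\lambda$. By \eqref{mass}, the mass of the corresponding solution is $m_\lambda+O(\lambda^2)$.

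For (ii), start with any nonempty open subset of $\mathcal U$. Theorem \ref{main} with $s=1$ gives an open set $\mathcal N_1$ inside it and an interval $[a_1,b_1]$. Apply the theorem to $\mathcal N_1$ with $s=a_1$, and continue in the same way. After $k$ steps we have nonempty open sets $\mathcal N_1\supset\dots\supset\mathcal N_k$ and pairwise disjoint intervals $[a_i,b_i]\subset(0,1)$. For $u\in\mathcal N_k$ and small $\lambda$, each of these intervals contains $\lambda^{1/3}m$ for some solution with an outer trapped sphere. So (ii) holds on $\mathcal N_k$. The union of all sets $\mathcal N_k$ obtained in this way is open and dense.

For (iii), choose a nonzero smooth TT tensor $S$ with compact support in the intersection of $D$ with the unbounded component of $\R^3\setminus K$. Such a tensor is obtained from Lemma \ref{dense} by mollifying, dilating and translating. The condition $\int\ip uS\ne0$ defines a dense open subset of $\mathcal U$, and on it (iii) follows from Theorem \ref{nonex}. We let $\mathcal U_k$ be the intersection of the two dense open sets.

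Finally, let $u$ be smooth. For the solutions in (ii) we have $\bar A=O(|x|^{-3/2})$ and $\nabla\bar\psi=O(|x|^{-2})$, so large coordinate spheres have positive outward null expansion. By the theorem of Andersson--Metzger \cite{AM} and Eichmair \cite{Eichmair}, a compact region of a smooth $3$-dimensional initial data set contains a smooth closed marginally outer trapped surface whenever this expansion is negative on its inner boundary and positive on its outer boundary. We apply it to the region between the outer trapped sphere and a large sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corinf}]
By Baire's theorem, $\bigcap_k\mathcal U_k$ is a dense $G_\delta$ subset of $\mathcal U$. For $u$ in this set and any $k$, there are more than $k$ solutions for all small $\lambda$.
\end{proof}

\end{document}
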